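# Gorenstein-projective and semi-Gorenstein-projective modules of dimension at most 3: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel and Zhang introduced a 6-dimensional local algebra $\Lambda(q)$ and determined which of its indecomposable modules of dimension at most 3 are torsionless, extensionless, reflexive, semi-Gorenstein-projective, $\infty$-torsionfree or Gorenstein-projective. We give a short proof of their theorem, for every field and every $q\ne0$. The relevant Ext-groups are computed from the dimensions of principal ideals, and one inequality for $\Lambda$-duals reduces the problem to these computations.

*Key words and phrases.* Gorenstein-projective module, semi-Gorenstein-projective module, reflexive module, transpose, short local algebra.

*2020 Mathematics Subject Classification.* Primary 16G10, 16G50. Secondary 16E05, 16E65.

## 1. Introduction.

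**(1.1)** Fix a field $k$ and an element $0\ne q\in k$, with multiplicative order $o(q)$. This note concerns the algebra
$$\Lambda=k\langle x,y,z\rangle/(x^2,\ y^2,\ z^2,\ yz,\ xy+qyx,\ xz-zx,\ zy-zx)$$
of Ringel and Zhang [RZ1, RZ2]. We have $\Lambda=k\oplus V\oplus S$, where $V$ has basis $x,y,z$ and $S$ has basis $yx,zx$. The radical is $J=V\oplus S$, with $J^2=S$ and $J^3=0$. Modules are finite-dimensional, and are left modules unless we say otherwise.

We write $M^*=\operatorname{Hom}(M,\Lambda)$, and $\Omega M$ for the kernel of a projective cover of $M$. The transpose $\operatorname{Tr}M$ is the cokernel of $f^*$, where $f$ is a minimal projective presentation of $M$. As in [RZ1, RZ2], we call $M$

- *torsionless* if the canonical map $M\to M^{**}$ is injective (equivalently, $M$ embeds into a free module), and *reflexive* if this map is bijective;
- *extensionless* if $\operatorname{Ext}^1(M,\Lambda)=0$;
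- *semi-Gorenstein-projective* if $\operatorname{Ext}^i(M,\Lambda)=0$ for all $i\ge1$;
- *$\infty$-torsionfree* if $\operatorname{Ext}^i(\operatorname{Tr}M,\Lambda)=0$ for all $i\ge1$.

For indecomposable modules, *pivotal semi-Gorenstein-projective* means semi-Gorenstein-projective but not torsionless, and *pivotal $\infty$-torsionfree* means $\infty$-torsionfree but not extensionless.

We quote only two classical facts. First, the map $M\to M^{**}$ has kernel $\operatorname{Ext}^1(\operatorname{Tr}M,\Lambda)$ and cokernel $\operatorname{Ext}^2(\operatorname{Tr}M,\Lambda)$, see [AB]. Second, the Gorenstein-projective modules are the modules which are semi-Gorenstein-projective as well as $\infty$-torsionfree, see [AB, 3.8] and [C, 4.2.6].

**(1.2) The modules $M(v)$.** The triple $(a,b,c)$ stands for $ax+by+cz\in V$. For $0\neq v\in V$, put
$$U(v)=kv\oplus S,\qquad M(v)=\Lambda/U(v).$$
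The module $M(v)$ has dimension 3 and is *local*, that is, its top is simple. Its annihilator is the two-sided ideal $U(v)$, so its isomorphism class determines the line $kv$.

**(1.3)** Our aim is to prove the main theorem of [RZ2], numbered (1.5) there.

**Theorem** (Ringel–Zhang). *Up to isomorphism, the indecomposable modules of dimension at most 3 with the indicated property are precisely the following, where $b,c\in k$.*

- *Torsionless: the simple module, $\Lambda(x-y)$, $\Lambda z$, $M(0,1,0)$, $M(0,0,1)$, and the $M(1,b,c)$ with $b\ne-q$.*
- *Extensionless: the $M(1,b,c)$ with $b\ne-1$.*
- *Reflexive: the $M(1,b,c)$ with $b\notin\{-q,-q^2\}$.*
- *Gorenstein-projective: the $M(1,b,c)$ with $b\ne-q^i$ for all $i\in\mathbb Z$.*
- *Semi-Gorenstein-projective: the $M(1,b,c)$ with $b\ne-q^i$ for all $i\le0$.*
- *$\infty$-torsionfree: the $M(1,b,c)$ with $b\ne-q^i$ for all $i\ge1$.*
- *Pivotal semi-Gorenstein-projective: the $M(1,-q,c)$ if $o(q)=\infty$, and none otherwise.*
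- *Pivotal $\infty$-torsionfree: the $M(1,-1,c)$ if $o(q)=\infty$, and none otherwise.*

**(1.4)** The only earlier proof known to us is the one in [RZ2, Sections 2–7], to which the survey [GLZ] also refers. It embeds every indecomposable torsionless module of dimension at most 3 into $\Lambda$, determines $\Omega M(v)$ in five cases, and examines the possible images of maps $U(v)\to\Lambda$. Further modules are excluded by studying minimal left approximations and by a change of rings to $\Lambda/S$. The results are then assembled using the $\mho$-quiver of [RZ1].

None of these steps is needed here. Instead, we write down one projective resolution of $\operatorname{Tr}M(1,b,c)$, valid for all $b,c,q$, including the exceptional values. It settles at once when $M(1,b,c)$ is torsionless, reflexive or $\infty$-torsionfree. A similar count gives $\operatorname{Ext}^1(M(v),\Lambda)$. The shape of an extensionless or reflexive module is forced by the remark that a module with top of dimension $m$ has $2m$ independent maps to $S$.

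**(1.5) Outline of the paper.** Section 2 contains the linear algebra in $\Lambda$, Section 3 the two Ext-computations, and Section 4 the count of maps to $S$. The theorem is deduced in Section 5. Section 6 records the origin of the ingredients.

## 2. Some ideals of $\Lambda$.

**(2.1)** The relations give
$$(a,b,c)(a',b',c')=(ba'-qab')\,yx+\bigl(ac'+c(a'+b')\bigr)\,zx. \tag{$*$}$$

**Lemma.** *Let $0\ne v\in V$.*

(a) *If $v$ is a multiple of $x-y$ or of $z$, then $\dim\Lambda v=2$. Otherwise $\Lambda v=U(v)$.*

(b) *If $v$ is a multiple of $y$ or of $z$, then $\dim v\Lambda=2$. Otherwise $v\Lambda=U(v)$.*

Proof. We have $\Lambda v=kv\oplus Vv$ and $v\Lambda=kv\oplus vV$. For $v=(a,b,c)$, the coordinates of $xv,yv,zv$ and of $vx,vy,vz$ in the basis $yx,zx$ are the columns of
$$\begin{pmatrix}-qb&a&0\\ c&0&a+b\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}b&-qa&0\\ c&c&a\end{pmatrix}.$$
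Both matrices are non-zero. The first has rank 1 exactly when $a+b=ac=0$, the second exactly when $a=bc=0$. $\square$

**(2.2) Lemma.** *Every left ideal of dimension 3 is of the form $U(v)$; hence every local module of dimension 3 is isomorphic to some $M(v)$. Every indecomposable left ideal of dimension 2 is isomorphic to $\Lambda(x-y)$ or to $\Lambda z$.*

Proof. Let $L\subseteq J$ be a left ideal of dimension 3, and $W$ its projection to $V$ along $S$. Suppose that $S\not\subseteq L$. Then $\dim (L\cap S)\le1$, so $\dim W\ge2$. Since $JW=JL\subseteq L\cap S$, (2.1)(a) shows that $W$ lies in the union of the two lines $k(x-y)$ and $kz$. This is impossible. Thus $S\subseteq L$, and $L=U(v)$ for some $v$.

An indecomposable left ideal of dimension 2 is generated by an element $v+s$ with $0\ne v\in V$ and $s\in S$. The left annihilators of $v+s$ and $v$ lie in $J$, so they coincide. Hence the ideal is isomorphic to $\Lambda v$, and (2.1)(a) applies. $\square$

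**(2.3) Duals of local modules.** For a left ideal $L$, evaluation at $\bar1$ identifies $(\Lambda/L)^*$ with the right ideal $\{w\in\Lambda\mid Lw=0\}$. If $0\ne L\ne\Lambda$, this right ideal lies between $S$ and $J$. For $0\neq v\in V$, an element $w$ with $vw=0$ belongs to $J$, and so satisfies $Sw=0$. Therefore
$$M(v)^*=\{w\in\Lambda\mid vw=0\},\qquad \dim M(v)^*=6-\dim v\Lambda .$$
Moreover, *if $u,v\in V$ are non-zero with $uv=0$ and $\Lambda v=U(v)$, then $\bar1\mapsto v$ defines an isomorphism $M(u)\to\Lambda v$*, since this is a surjection between modules of dimension 3.

## 3. Two dimension formulae.

**(3.1) Proposition.** *Let $M=M(1,b,c)$. For $i\ge1$, put $\varepsilon_i=1$ if $b=-q^i$, and $\varepsilon_i=0$ otherwise. Put $\varepsilon_0=0$. Then*
$$\dim\operatorname{Ext}^i(\operatorname{Tr}M,\Lambda)=\varepsilon_{i-1}+\varepsilon_i\qquad\text{for all } i\ge1.$$
*Thus these groups vanish for $1\le i\le n$ if and only if $b\ne-q^i$ for $1\le i\le n$.*

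Proof. Define $v_i=(1,b_i,c_i)$ by $v_0=(1,b,c)$ and
$$b_i=q^{-i}b,\qquad c_i=-(1+b_i)\,c_{i-1}\qquad(i\ge1).$$
By $(*)$, we have $v_{i-1}v_i=0$. By (2.1)(b), all the right ideals $v_i\Lambda$ have dimension 3. Hence left multiplication by $v_{i-1}$ on $\Lambda$ has kernel $v_i\Lambda$. In particular, $M^*=v_1\Lambda$.

Let $f\colon P\to\Lambda$ be a minimal projective presentation of $M$, with image $U(v_0)$. The kernel of $f^*$ is $M^*$, so
$$\cdots\longrightarrow\Lambda\xrightarrow{\ v_2\cdot\ }\Lambda\xrightarrow{\ v_1\cdot\ }\Lambda\xrightarrow{\ f^*\ }P^*\longrightarrow\operatorname{Tr}M\longrightarrow0$$
is a projective resolution. Thus $\operatorname{Ext}^i(\operatorname{Tr}M,\Lambda)$ is the cohomology at the $i$-th copy of $\Lambda$ in the dual complex
$$P\xrightarrow{\ f\ }\Lambda\xrightarrow{\ \cdot v_1\ }\Lambda\xrightarrow{\ \cdot v_2\ }\Lambda\longrightarrow\cdots .$$

The image of $f$ has dimension $3=3-\varepsilon_0$. For $i\ge1$, the equality $b_i=-1$ forces $c_i=0$, so $v_i=x-y$ if and only if $b=-q^i$. By (2.1)(a), the image $\Lambda v_i$ therefore has dimension $3-\varepsilon_i$. The cohomology in question has dimension $6-(3-\varepsilon_{i-1})-(3-\varepsilon_i)$. $\square$

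**(3.2) Proposition.** *Let $v=(a,b,c)\neq0$ satisfy $\Lambda v=U(v)$. Then $M(v)$ is extensionless if and only if $a(a+b)\ne0$. For $b\ne-1$, the element $(1,b,c)$ satisfies the hypothesis, and*
$$\Omega M(1,b,c)\simeq M\bigl(1,\ qb,\ -\tfrac c{1+b}\bigr).$$

Proof. Suppose that $0\ne u\in V$ and $uv=0$. By (2.3), $\Omega M(v)=\Lambda v\simeq M(u)$. Dualizing $0\to M(u)\to\Lambda\to M(v)\to0$ gives the exact sequence
$$0\to M(v)^*\to\Lambda\to M(u)^*\to\operatorname{Ext}^1(M(v),\Lambda)\to0,$$
and so, by (2.3) again,
$$\dim\operatorname{Ext}^1(M(v),\Lambda)=6-\dim u\Lambda-\dim v\Lambda .$$

We choose $u$ using $(*)$ and apply (2.1)(b). If $a=0$, take $u=y$; if $a+b=0$, take $u=z$. In both cases $\dim u\Lambda=2$, so the Ext-group is non-zero. Otherwise we may assume that $a=1$ and $b\ne-1$; any such $v$ satisfies $\Lambda v=U(v)$ by (2.1)(a). Take $u=(1,qb,-\frac c{1+b})$. Then $u\Lambda$ and $v\Lambda$ have dimension 3, so the Ext-group is zero. $\square$

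## 4. A lower bound for the dimension of the $\Lambda$-dual.

Let $\mu(N)$ denote the dimension of the top of a left or right module $N$.

**(4.1) Lemma.** *We have $\dim N^*\ge2\mu(N)$. The inequality is strict if $N$ is a submodule of $\Lambda^t$ which is not contained in $S^{\oplus t}$.*

Proof. On either side, $S$ is semisimple of dimension 2. Hence the subspace $\operatorname{Hom}(N,S)$ of $N^*$ has dimension $2\mu(N)$. Under the additional hypothesis, one of the coordinate maps $N\to\Lambda$ lies outside this subspace. $\square$

**(4.2) Corollary.** *A non-zero extensionless module $M$ of dimension at most 3 is isomorphic to some $M(v)$ with $\Lambda v=U(v)$.*

Proof. Let $0\to N\to\Lambda^t\to M\to0$ be given by a projective cover, so $t=\mu(M)\geq 1$. We have $\dim N\ge6t-3>2t$ and $JN\subseteq S^{\oplus t}$. Thus $N\not\subseteq S^{\oplus t}$ and $\mu(N)\ge4t-3$. Since the dual sequence is exact, (4.1) yields
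$$6t=\dim M^*+\dim N^*>2t+2\mu(N).$$
Hence $4t-3\le\mu(N)\le2t-1$, which forces $t=\mu(N)=1$.

Now $3\le\dim N=1+\dim JN\le3$. So $JN=S$, and $N=U(v)$ for some $v$. As $Jv=JN=S$, we have $\Lambda v=U(v)$. $\square$

**(4.3) Corollary.** *A reflexive local module $M$ of dimension at most 3 satisfies $\dim M=\dim M^*=3$.*

Proof. By (2.3), $M^*$ is a right ideal between $S$ and $J$. By (4.1),
$$2\mu(M^*)\le\dim M^{**}=\dim M\le3 .$$
Hence $\mu(M^*)=1$, and so $\dim M^*\le1+\dim S=3$. Since $\mu(S)=2$, the right ideal $M^*$ contains $S$ properly. Therefore $\dim M^*=3$. Moreover, the first inequality above is then strict, so $\dim M=3$. $\square$

## 5. Proof of Theorem (1.3).

Let $M$ be indecomposable of dimension at most 3.

**(5.1) Torsionless modules.** Suppose first that $M$ is not a local module of dimension 3, so that $\dim JM\le1$. Then $M$ has simple socle, because a simple submodule not contained in $JM$ is a direct summand. If $M$ is torsionless, some map $M\to\Lambda$ is non-zero on the socle, and hence injective. Its image cannot contain $S$. By (2.2), $M$ is simple or isomorphic to $\Lambda(x-y)$ or $\Lambda z$. Conversely, these three modules occur as left ideals.

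By (2.2), the modules $M(v)$ remain. The case $n=1$ of (3.1) says that $M(1,b,c)$ is torsionless exactly when $b\ne-q$. Since $y^2=0=z(x-y+z)$, we get from (2.1)(a) and (2.3) that
$$M(0,1,0)\simeq\Lambda y,\qquad M(0,0,1)\simeq\Lambda(x-y+z),$$
so these two modules are torsionless.

Finally, let $v=(0,b,c)$ with $bc\ne0$. Then $M(v)^*$ has dimension 3 and contains $z$ and $S$, so it equals $U(z)$. As $yU(z)=0$, every map $M(v)\to\Lambda$ kills the non-zero element $\bar y$. Thus $M(v)$ is not torsionless.

**(5.2) Extensionless modules.** By (4.2) and (3.2), these are the $M(1,b,c)$ with $b\ne-1$.

**(5.3) Reflexive and $\infty$-torsionfree modules.** If $M$ is reflexive, it is one of the torsionless modules found in (5.1), all of which are local. Corollary (4.3) excludes those of dimension at most 2. It also excludes $M(0,1,0)$ and $M(0,0,1)$, whose duals have dimension 4 by (2.1)(b) and (2.3). Thus only the $M(1,b,c)$ can be reflexive, and in particular only they can be $\infty$-torsionfree.

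By (3.1), $M(1,b,c)$ is reflexive exactly when $b\notin\{-q,-q^2\}$, and $\infty$-torsionfree exactly when $b\ne-q^i$ for all $i\ge1$.

**(5.4) Semi-Gorenstein-projective modules.** The condition is that $\Omega^jM$ be extensionless for all $j\ge0$. By (5.2), we may assume that $M=M(1,b,c)$. If $q^ib\ne-1$ for $0\le i<j$, then (3.2) and induction give $\Omega^jM\simeq M(1,q^jb,c')$ for some $c'$. By (5.2), this module is extensionless exactly when $q^jb\ne-1$. So $M$ is semi-Gorenstein-projective exactly when $b\ne-q^{-j}$ for all $j\ge0$.

**(5.5) Gorenstein-projective and pivotal modules.** Combining (5.3) and (5.4) gives the list of Gorenstein-projective modules. A pivotal module of either kind is some $M(1,b,c)$. This module fails to be torsionless just for $b=-q$, and then the condition in (5.4) means that $o(q)=\infty$. It fails to be extensionless just for $b=-1$, and then the condition for $\infty$-torsionfreeness in (5.3) also means that $o(q)=\infty$. All eight assertions are proved. $\square$

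**Remark.** The proof of (3.1) also gives $M(1,b,c)^*=v_1\Lambda\simeq\Lambda/v_2\Lambda$ for all $b,c$. This is [RZ2, (9.4)], obtained here without case distinctions. If $o(q)=\infty$ and $b=-q$, then $v_1=x-y$ and $\varepsilon_i=0$ for $i\geq 2$. Since $\operatorname{Ext}^j(M^*,\Lambda)\simeq\operatorname{Ext}^{j+2}(\operatorname{Tr}M,\Lambda)$ for $j\ge1$, the modules $M(1,-q,c)$ have the common dual $(x-y)\Lambda$, and this dual is semi-Gorenstein-projective. This recovers [RZ2, (9.5)].

## 6. The context of the proof.

The theorem is due to Ringel and Zhang, who treated the modules $M(1,b,0)$ in [RZ1] and the general case in [RZ2]. Lemmas (2.1) and (2.2), proved again above, are contained in [RZ2, Section 2]. The substitutions $v_{i-1}\mapsto v_i$ in (3.1) and $v\mapsto u$ in (3.2) are their transformations $\omega'$ and $\omega$. The zero products we use, and the resulting description of the syzygies, are in [RZ2, (3.1), (4.1)]. Ringel [R, Section 9] later studied torsionless and extensionless local modules of dimension 3 over a larger class of 6-dimensional algebras, using 3-Kronecker modules over an algebraically closed field. The 2-dimensional principal ideals of (2.1) are instances of his *bristles*, which he identifies as obstructions.

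The tools also have precedents. Resolving $\operatorname{Tr}M$ through a resolution of $M^*$ goes back to [AB] and underlies [RZ4]. Complexes of free modules of rank one are familiar from exact zero divisors [CJRSW] and from co-point modules [MU]. Maps into the socle are counted in [RZ2, (7.9)], and in [RZ3, Lemma 4.3] such a count shows that $A/\operatorname{rad}^2A$ is not reflexive for a short local algebra $A$ which is not self-injective. The contribution of this note is to use these tools uniformly, in (3.1), (4.2) and (4.3), so that the whole classification follows from the ranks of the two matrices in (2.1).
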